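# A short proof of Natale's formula for the Frobenius–Schur indicators of group-theoretical categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mason–Ng indicator element of a semisimple quasi-Hopf algebra equals $X\Lambda_1Y\Lambda_2Z$, where $X\otimes Y\otimes Z$ is the associator and $\Lambda$ is the normalized integral. This expression does not involve the antipode. Natale's formula for the indicators of group-theoretical fusion categories follows from it by one substitution and three applications of the cocycle identity.

## 1. The theorem

The field $k$ is algebraically closed of characteristic zero. All vector spaces are finite-dimensional. We write $[P]$ for $1$ if $P$ holds and $0$ otherwise.

### Indicators

Let $(H,\Delta,\varepsilon,\Phi,S,\alpha,\beta)$ be a semisimple quasi-Hopf algebra, and let $\Lambda$ be its normalized two-sided integral, so that $h\Lambda=\varepsilon(h)\Lambda=\Lambda h$ and $\varepsilon(\Lambda)=1$. Suppressing summation signs, write
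$$\Delta(h)=h_1\otimes h_2,\qquad \Phi=X\otimes Y\otimes Z,\qquad \Phi^{-1}=\bar X\otimes\bar Y\otimes\bar Z .$$
With $m$ denoting multiplication, Mason and Ng [MN] define
$$\nu_H=m\big(q_L\,\Delta(\Lambda)\,p_L\big),\qquad q_L=S(\bar X)\alpha\bar Y\otimes\bar Z,\qquad p_L=YS^{-1}(X\beta)\otimes Z .$$
The *Frobenius–Schur indicator* of an irreducible character $\chi$ is $\chi(\nu_H)$. They show that the indicators are invariants of the tensor category $\operatorname{Rep}H$.

### Group-theoretical data

Let $G$ be a finite group and $F$ a subgroup. Let $\omega:G^3\to k^\times$ be a normalized 3-cocycle:
$$\omega(ab,c,d)\,\omega(a,b,cd)=\omega(a,b,c)\,\omega(a,bc,d)\,\omega(b,c,d).\tag{1}$$
Let $\psi$ be a normalized 2-cochain on $F$ with $d\psi=\omega|_{F^3}$, where
$$d\psi(a,b,c)=\frac{\psi(ab,c)\,\psi(a,b)}{\psi(b,c)\,\psi(a,bc)}.$$
Let $\mathrm{Vec}_G^\omega$ be the category of $G$-graded spaces with associator $(u\otimes v)\otimes w\mapsto\omega(|u|,|v|,|w|)\,u\otimes(v\otimes w)$. The *group-theoretical fusion category* $\mathcal C(G,\omega,F,\psi)$ consists of the bimodules in $\mathrm{Vec}_G^\omega$ over the twisted group algebra $k_\psi F$ [O; ENO, §8.8].

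Fix a set $Q\ni e$ of representatives of the cosets $Fg$. Define $q\triangleright x\in F$, $q\triangleleft x\in Q$ and $\theta(s,q)\in F$ by
$$qx=(q\triangleright x)(q\triangleleft x),\qquad sq\in\theta(s,q)\,Q\qquad(x\in F;\ s,q\in Q).$$
Up to tensor equivalence (Proposition 2 below), we may assume that $\psi=1$ and
$$\omega(x,a,b)=1=\omega(a,x,q)\qquad(a,b\in G,\ x\in F,\ q\in Q).\tag{2}$$
Then (1), evaluated at $(x,a,b,c)$, $(a,x,q,b)$ and $(a,b,x,q)$, becomes respectively
$$\omega(xa,b,c)=\omega(a,b,c),\tag{3}$$
$$\omega(ax,q,b)\,\omega(a,x,qb)=\omega(a,xq,b),\tag{4}$$
$$\omega(a,b,x)\,\omega(a,bx,q)=\omega(a,b,xq).\tag{5}$$

Let $A$ be the space with basis $\delta_qx$, for $q\in Q$ and $x\in F$. We write $\delta_ax=\delta_qx$ whenever $a\in Fq$, and we abbreviate $\delta_ae$ to $\delta_a$. Put
$$(\delta_ax)(\delta_by)=[Fax=Fb]\;\omega(a,x,y)\,\delta_a\,xy,\qquad \varepsilon(\delta_ax)=[a\in F],$$
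$$\Delta(\delta_ax)=\sum_{s,q\in Q,\ sq\in Fa}\omega(s,q,x)\;\delta_s(q\triangleright x)\otimes\delta_qx,$$
$$\Phi=\sum_{p,s,q\in Q}\omega(p,s,q)\;\delta_p\theta(s,q)\otimes\delta_s\otimes\delta_q .$$
Then $A^{\rm op}$ is a semisimple quasi-Hopf algebra, and $\operatorname{Rep}A^{\rm op}\simeq\mathcal C(G,\omega,F,1)$ (Proposition 3 below).

**Theorem** (Natale [N, Theorem 5.2 and Corollary 5.4]). *Assume (2). Then*
$$\nu_{A^{\rm op}}=\frac1{|F|}\sum_{g\in G,\ g^2\in F}\omega(g,g,g)\;\delta_g\,g^2 .$$
*Hence every irreducible character $\chi$ of $A^{\rm op}$ has indicator*
$$\chi(\nu_{A^{\rm op}})=\frac1{|F|}\sum_{\substack{x\in F,\ q\in Q\\ (q\triangleleft x)q\in F}}\omega(xq,xq,xq)\;\chi\big(\delta_q(xq)^2\big).$$

The condition $(q\triangleleft x)q\in F$ is written $(q\triangleleft x).q=e$ in [N].

### Earlier proofs

I know of two.

Natale starts from the formula $\nu_H=\Lambda_1\Lambda_2(\beta\alpha)^{-1}$ of [MN, Corollary 3.5]. To apply it she needs an explicit quasi-antipode with $\alpha$ and $\beta$ invertible. She chooses $Q$ to represent the left and right cosets simultaneously, and develops identities for inverses in the nonassociative system $Q$. She then verifies the antipode axioms by a long cocycle calculation [N, Theorem 4.12] and inverts $\beta$ [N, Proposition 5.1]. These steps make up most of her proof.

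Schauenburg [S2] obtains, in different conventions, formulas for the indicators of every degree. He uses the Ng–Schauenburg theorem [NS], which expresses indicators through the twist of the Drinfeld center. He also needs Morita invariance of the center, the description of the center of $\mathrm{Vec}_G^\omega$, an explicit induction functor to the center, and Natale's normalization of $\omega$. I do not treat higher degrees here.

### What is new

The contribution is the proof, which is given in §§2–3. It uses no explicit antipode, no invertibility of $\alpha$ or $\beta$, no pivotal structure and no Drinfeld center. It also works for every transversal $Q\ni e$, whereas [N] assumes a two-sided one.

The proof rests on the identity $\nu_H=X\Lambda_1Y\Lambda_2Z$. I have not seen this identity stated, although it follows quickly from [MN, Lemma 3.1], and related expressions containing the antipode occur in the proof of [MN, Theorem 3.3]. It was suggested by the familiar fact that the indicator of a self-dual simple object is its dimension times a matrix entry of the associator; see, for example, [K, Appendix E].

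So that no lemma of [N] is assumed, §4 proves the two propositions used above to set up the statement. The only outside facts needed there are that $\mathcal C(G,\omega,F,1)$ is a fusion category and a standard form of the Frobenius–Perron theorem. Section 5 is not needed for the theorem. It shows that Natale's antipode can be read off from the same data.

## 2. The antipode cancels

We recall the axioms [D]. The maps $\Delta$ and $\varepsilon$ are algebra maps, and $\varepsilon$ is a counit for $\Delta$. The map $S$ is an algebra anti-automorphism. Applying $\varepsilon$ to any leg of $\Phi$ gives $1\otimes1$. Finally,
$$\Phi^{-1}\,(\mathrm{id}\otimes\Delta)\Delta(h)=(\Delta\otimes\mathrm{id})\Delta(h)\,\Phi^{-1},\tag{6}$$
$$(1\otimes\Phi^{-1})\,(\mathrm{id}\otimes\mathrm{id}\otimes\Delta)(\Phi)=(\mathrm{id}\otimes\Delta\otimes\mathrm{id})(\Phi)\,(\Phi\otimes1)\,(\Delta\otimes\mathrm{id}\otimes\mathrm{id})(\Phi^{-1}),\tag{7}$$
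$$S(h_1)\alpha h_2=\varepsilon(h)\alpha,\qquad h_1\beta S(h_2)=\varepsilon(h)\beta,\tag{8}$$
$$X\beta S(Y)\alpha Z=1=S(\bar X)\alpha\bar Y\beta S(\bar Z).\tag{9}$$

**Lemma 1.** *In every semisimple quasi-Hopf algebra, $\nu_H=X\Lambda_1Y\Lambda_2Z$.*

*Proof.* We use four standard identities, valid for all $h\in H$:
$$(1\otimes h)\,q_L\Delta(\Lambda)=(S(h)\otimes1)\,q_L\Delta(\Lambda),\qquad(\beta\otimes1)\,q_L\Delta(\Lambda)=\Delta(\Lambda),\tag{10}$$
$$\Delta(\Lambda)p_L\,(h\otimes1)=\Delta(\Lambda)p_L\,(1\otimes S(h)),\qquad\Delta(\Lambda)p_L\,(1\otimes\alpha)=\Delta(\Lambda).\tag{11}$$
They are [MN, Lemma 3.1], which builds on [HN]. We prove them below.

Write $q_L\Delta(\Lambda)p_L=u\otimes v$, so that $\nu_H=uv$. The left-hand identities give $S(h)\nu_H=uhv=\nu_HS(h)$. In particular $\nu_H$ is central. The right-hand identities give $\Lambda_1\otimes\Lambda_2=\beta u\otimes v\alpha$. Therefore, by (9),
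$$X\Lambda_1Y\Lambda_2Z=X\beta\,(uYv)\,\alpha Z=\nu_H\,X\beta S(Y)\alpha Z=\nu_H .$$

To prove (10), apply $a\otimes b\otimes c\mapsto S(a)\alpha b\otimes c$ to (6), and apply $a\otimes b\otimes c\otimes d\mapsto a\beta S(b)\alpha c\otimes d$ to (7). On the right of (7), the two outer factors drop out by (8), and the middle factor gives $1\otimes1$ by (9). The results are
$$(S(h_1)\otimes1)\,q_L\,\Delta(h_2)=(1\otimes h)\,q_L,\qquad (X\beta S(Y)\otimes1)\,q_L\,\Delta(Z)=1\otimes1 .$$
Multiplying both on the right by $\Delta(\Lambda)$ gives (10).

Applying $S^{-1}$ to (8) and (9) shows that $(H^{\rm op},\Delta,\varepsilon,\Phi^{-1},S^{-1},S^{-1}(\beta),S^{-1}(\alpha))$ is a quasi-Hopf algebra. Its element $q_L$ is our $p_L$. So (10) for $H^{\rm op}$ gives the first identity in (11), together with $\Delta(\Lambda)p_L(S^{-1}(\alpha)\otimes1)=\Delta(\Lambda)$. These two imply the second identity in (11). ∎

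## 3. Proof of the theorem

All products below are taken in $A$. The product rule shows that $\Lambda=|F|^{-1}\sum_{x\in F}\delta_ex$ is the normalized two-sided integral. Its coproduct is
$$\Delta(\Lambda)=\frac1{|F|}\sum_{x\in F}\ \sum_{s,q\in Q,\ sq\in F}\omega(s,q,x)\;\delta_s(q\triangleright x)\otimes\delta_qx.\tag{12}$$

Lemma 1 for $A^{\rm op}$ says that $\nu_{A^{\rm op}}=Z\Lambda_2\,Y\Lambda_1\,X$. The idempotents in the legs $Y$ and $Z$ force the indices $s,q$ in $\Phi$ to agree with those in (12). Writing $y=q\triangleright x$ and $z=sq$, we get
$$\nu_{A^{\rm op}}=\frac1{|F|}\sum_{x\in F}\ \sum_{p,s,q\in Q,\ sq\in F}\omega(s,q,x)\,\omega(p,s,q)\;(\delta_qx)(\delta_sy)(\delta_pz).$$

The triple product vanishes unless $Fs=Fqx$ and $Fp=Fsy$. These conditions determine $s$ and $p$ from $g=xq$, which ranges over $G$. They give
$$ys=qx,\qquad yz=qg,\qquad xyz=g^2 .$$
The remaining condition $z\in F$ is therefore equivalent to $g^2\in F$.

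Multiply the last two factors first. By (3), the summand belonging to $g$ is $\delta_g\,g^2$ times
$$\begin{aligned}
&\omega(s,q,x)\;\omega(sy,s,q)\,\omega(s,y,sq)\;\omega(q,x,qg)\\
&\qquad=\omega(s,q,x)\,\omega(s,qx,q)\;\omega(q,x,qg)&&\text{by (4) and }ys=qx\\
&\qquad=\omega(qx,q,g)\,\omega(q,x,qg)&&\text{by (5) and (3)}\\
&\qquad=\omega(g,g,g)&&\text{by (4) and (3).}
\end{aligned}$$
This proves the theorem. ∎

Multiplying the first two factors first gives the same coefficient in the form
$$\omega(s,q,x)\,\omega(q,x,y)\,\omega(p,s,q)\,\omega(q,xy,sq).$$
This is the second expression in [N, Theorem 5.2], so both forms of that theorem are proved. The three-line computation above is a condensed version of Natale's passage between the two forms.

## 4. The algebras $A^{\rm op}$ model all group-theoretical categories

The results of this section are known. Proposition 2 is due to Natale [N, Proposition 4.2], and the proof shortens hers. The quasi-bialgebra in Proposition 3 is a special case of a construction of Schauenburg [S1], which [N] quotes.

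**Proposition 2.** *Every $\mathcal C(G,\omega,F,\psi)$ is tensor equivalent to some $\mathcal C(G,\omega'',F,1)$ with $\omega''$ satisfying (2).*

*Proof.* Throughout, $x,y,z\in F$, $q\in Q$ and $a,b\in G$. Define $\eta$, first on $F\times G$ and then on $G\times G$, by
$$\eta(x,yq)=\psi(x,y)\,\omega(x,y,q)^{-1},\qquad \eta(xq,b)=\omega(x,q,b)\,\eta(x,qb).$$
This is a normalized cochain extending $\psi$, and $\eta(x,q)=\eta(q,b)=1$. Hence $\omega'=\omega/d\eta$ is trivial on $F^3$, on $F\times F\times Q$ and on $F\times Q\times G$. By (1) at $(x,y,z,q)$, it is trivial on $F\times F\times G$. By (1) at $(x,y,q,b)$, it is then trivial on $F\times G\times G$. In particular it satisfies (3).

Now put $\zeta(a,yq)=\omega'(a,y,q)^{-1}$. This cochain is trivial on $F\times G$, $G\times F$ and $G\times Q$, and it satisfies $\zeta(xa,b)=\zeta(a,b)$. Hence $d\zeta(x,a,b)=1$ and $d\zeta(a,y,q)=\omega'(a,y,q)$. So $\omega''=\omega'/d\zeta$ satisfies (2).

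The identity functor with tensor structure $(\eta\zeta)^{-1}$ is a tensor equivalence $\mathrm{Vec}_G^\omega\to\mathrm{Vec}_G^{\omega''}$. It carries $k_\psi F$ to $kF$, so it identifies the two bimodule categories. ∎

**Proposition 3.** *Assume (2). Then $(A^{\rm op},\Delta,\varepsilon,\Phi)$ is a semisimple quasi-Hopf algebra, and $\operatorname{Rep}A^{\rm op}$ is tensor equivalent to $\mathcal C=\mathcal C(G,\omega,F,1)$.*

*Proof.* **Objects.** The algebra $A$ has unit $\sum_q\delta_q$, and it is associative by (1) on $G\times F^3$. By (2), an object $M$ of $\mathcal C$ is a $G$-graded space with commuting left and right actions of $F$, compatible with the grading. The left action is an ordinary one, and the right action satisfies $(mx)y=\omega(|m|,x,y)\,m(xy)$.

Let $\overline M$ be the quotient of $M$ by the span of the elements $xm-m$. By (3), it is a right $A$-module under
$$\overline m\cdot\delta_ax=[\,|m|\in Fa\,]\;\overline{mx}.$$
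The left action permutes the homogeneous components freely, so each map $M_g\to\overline M\delta_g$ is bijective. Conversely, a right $A$-module $V$ gives a bimodule with components $M_g=V\delta_g$, on which $x$ acts on the left by the identity $M_g\to M_{xg}$ and on the right by $\delta_gx$. These constructions are mutually quasi-inverse.

**Tensor products.** In $M\otimes_{kF}N$ we have
$$mx\otimes n=\omega(|m|,x,|n|)\,m\otimes xn,$$
$$x(m\otimes n)=xm\otimes n,\qquad (m\otimes n)x=\omega(|m|,|n|,x)\,m\otimes nx .$$
As a left module, $N$ is free on $N_Q=\bigoplus_{q\in Q}N_q\cong\overline N$. Hence $M\otimes_{kF}N\cong M\otimes N_Q$, and so $\overline{M\otimes_{kF}N}\cong\overline M\otimes\overline N$ naturally. By the second half of (2), this identification is
$$\overline{m\otimes n}=\overline{my}\otimes\overline n\qquad\text{whenever }|n|\in yQ,\ y\in F.\tag{13}$$

Let $l,m,n$ be elements of three bimodules, of degrees $p,s,q\in Q$. Then $m\otimes n$ has degree $sq$, and (13) gives
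$$\overline{(m\otimes n)x}=\omega(s,q,x)\;\overline{m(q\triangleright x)}\otimes\overline{nx}.$$
Thus $A$ acts on $\overline M\otimes\overline N$ through $\Delta$. Again by (13), the associator sends $\overline l\otimes\overline m\otimes\overline n=\overline{(l\otimes m)\otimes n}$ to
$$\omega(p,s,q)\;\overline{l\otimes(m\otimes n)}=\omega(p,s,q)\;\overline{l\,\theta(s,q)}\otimes\overline m\otimes\overline n .$$
This is the action of $\Phi$. The unit object $kF$ becomes $k$ with action $\varepsilon$ and the usual unit constraints.

So the monoidal structure of $\mathcal C$, transported to $\operatorname{Rep}A^{\rm op}$, is given by $(\Delta,\varepsilon,\Phi)$. Evaluated on the regular module, the axioms of a monoidal category are the quasi-bialgebra axioms.

**Existence of an antipode.** This is the usual reconstruction argument. The category $\mathcal C$ is fusion [O; ENO, §8.8]. Hence $A^{\rm op}=\prod_V\operatorname{End}(V)$, the product being over the simple modules, and each $V$ has a dual $V^\vee$.

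The Grothendieck ring of a fusion category has only one homomorphism to $\mathbb R$ that is positive on simple objects [EGNO, Proposition 3.3.6]. Both $V\mapsto\dim V$ and $V\mapsto\dim V^\vee$ are such homomorphisms. So for each simple $V$ we may identify the vector space $V^\vee$ with $V^*$.

With $v_i,v^i$ denoting dual bases, define $S(h),\alpha,\beta\in A^{\rm op}$ on each simple $V$ by
$$(hf)(v)=f(S(h)v),\qquad \operatorname{ev}(f\otimes v)=f(\alpha v),\qquad \operatorname{coev}(1)=\sum_i\beta v_i\otimes v^i .$$
Duality permutes the simple modules, so $S$ is an anti-automorphism. The statement that $\operatorname{ev}$ and $\operatorname{coev}$ are module maps is (8), and the two zigzag identities are (9). ∎

## 5. A by-product: Natale's antipode

In this section only, assume as in [N] that $Q$ also represents the cosets $gF$. Define mutually inverse bijections $q\mapsto q^L$ and $q\mapsto q^R$ of $Q$ by $q^Lq\in F$ and $qq^R\in F$. Since an antipode is known to exist, we can solve for it, and no axioms need to be verified.

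**Proposition 4** ([N, Theorem 4.12]). *The algebra $A^{\rm op}$ has a quasi-antipode with $\alpha=1$ and*
$$S(\delta_px)=\omega(p,r,y)^{-1}\,\omega(r,y,y^{-1})^{-1}\,\delta_t\,y^{-1},\qquad \beta=\sum_{q\in Q}\omega(q,q^{-1},q)^{-1}\,\delta_q\,(q^Lq)^{-1},$$
*where $r=p^R$, $t=(p\triangleleft x)^R$ and $y=r^{-1}xt=(pr)^{-1}(pxt)\in F$.*

*Proof.* If $q\triangleright w=q\triangleright w'$, then $q\triangleleft w$ and $q\triangleleft w'$ lie in the same coset $gF$. They are therefore equal, and so $w=w'$. Thus $(q,w)\mapsto(q^L,q\triangleright w)$ permutes $Q\times F$, and the tensor (12) has full rank.

By the second identity in (11), $\alpha$ is then invertible. Replacing $(S,\alpha,\beta)$ by $(\alpha^{-1}S(\cdot)\alpha,\,1,\,\beta\alpha)$, computed in $A^{\rm op}$, preserves (8) and (9). So we may take $\alpha=1$. With products now taken in $A$, (11) becomes
$$h\Lambda_1\otimes\Lambda_2=\Lambda_1\otimes S(h)\Lambda_2 .$$

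Take $h=\delta_px$, and note that $ry=xt$. Compare the coefficients in the first leg, first of $\delta_px$ and then of $\delta_{q^L}$ for $q\ne r$. By (12), this gives
$$\delta_t=\omega(p,r,y)\,S(h)\,\delta_ry,\qquad 0=S(h)\,\delta_q\quad(q\neq r).$$
Multiplying the first equation on the right by $\delta_ty^{-1}$ gives the stated value of $S(h)=S(h)\delta_r$. In particular $S(\delta_s)=\delta_{s^R}$.

Now fix $q\in Q$, and put $s=q^L$, $z=sq$ and $B=\sum_p\omega(p,s,q)\,\delta_pz$. Axiom (9) reads $ZS(Y)\beta X=1$ in $A$, so $\delta_q\beta B=\delta_q$. By (4),
$$(\delta_qw)B=\omega(q,ws,q)\,\delta_q\,wz\qquad(w\in F).$$
Since $z^{-1}s=q^{-1}$, it follows that $\delta_q\beta=\omega(q,q^{-1},q)^{-1}\delta_qz^{-1}$. ∎

## References

Theorem numbers in [MN] and [N] refer to the arXiv versions.

[D] V. G. Drinfeld, *Quasi-Hopf algebras*, Leningrad Math. J. 1 (1990), 1419–1457.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, *Tensor Categories*, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

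[ENO] P. Etingof, D. Nikshych and V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005), 581–642.

[HN] F. Hausser and F. Nill, *Integral theory for quasi-Hopf algebras*, arXiv:math/9904164.

[K] A. Kitaev, *Anyons in an exactly solved model and beyond*, Ann. Physics 321 (2006), 2–111.

[MN] G. Mason and S.-H. Ng, *Central invariants and Frobenius–Schur indicators for semisimple quasi-Hopf algebras*, Adv. Math. 190 (2005), 161–195; arXiv:math/0303213.

[N] S. Natale, *Frobenius–Schur indicators for a class of fusion categories*, Pacific J. Math. 221 (2005), 353–377; arXiv:math/0312466.

[NS] S.-H. Ng and P. Schauenburg, *Frobenius–Schur indicators and exponents of spherical categories*, Adv. Math. 211 (2007), 34–71; arXiv:math/0601012.

[O] V. Ostrik, *Module categories over the Drinfeld double of a finite group*, Int. Math. Res. Not. 2003, no. 27, 1507–1520.

[S1] P. Schauenburg, *Hopf bimodules, coquasibialgebras, and an exact sequence of Kac*, Adv. Math. 165 (2002), 194–263.

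[S2] P. Schauenburg, *A higher Frobenius–Schur indicator formula for group-theoretical fusion categories*, Comm. Math. Phys. 340 (2015), 833–849; arXiv:1502.02906.
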